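# Resolutions of orbifold generalised triangle groups from Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a Farey word. Carroll, Csizmadia and Schillewaert recently found explicit free resolutions for $T=\langle f,g\mid f^l=g^m=W^n=1\rangle$ and $G=\langle f,g\mid f^l=g^m=W^n\rangle$ when the associated 3-orbifold has no spherical vertex. Their proof rests on Thurston's orbifold theorem and on the classification of finite generalised triangle groups. We give a short elementary proof for the full range of parameters. It uses Euler's formula on the sphere and no 3-dimensional topology.

## 1. Introduction

Fix integers $l,m,n\ge2$ and coprime integers $0\le r<s$. Put $e(x)=(-1)^{\lfloor x/s\rfloor}$. Let $x_j=f$ for odd $j$ and $x_j=g$ for even $j$. The *Farey word* of slope $r/s$ is
$$W=\prod_{j=1}^{2s}x_j^{\,e(jr)}.$$
Let $T$ and $G$ be the groups in the abstract. The element $c=f^l=g^m=W^n$ is central in $G$, and $T=G/\langle c\rangle$. Throughout we assume
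$$\frac1l+\frac1m+\frac1n\le1\ \text{ if $s$ is odd},\qquad \frac2{\min(l,m)}+\frac1n\le1\ \text{ if $s$ is even}.\tag{H}$$
This is the hypothesis $\max(c_1,c_2)\le0$ of [2].

Modules are left modules, and matrices act on row vectors from the right. Let $W_f,W_g$ be the Fox derivatives of $W$. In either group ring put
$$N_f=\sum_{i=0}^{l-1}f^i,\quad N_g=\sum_{i=0}^{m-1}g^i,\quad N_W=\sum_{i=0}^{n-1}W^i,\quad P=W_f(f-1),\quad Q=W_g(g-1).$$
The fundamental formula of the Fox calculus says that $P+Q=W-1$.

**Theorem.** *Assume* (H).

**(a)** *The trivial $\mathbb ZG$-module has the free resolution*
$$0\to\mathbb ZG\xrightarrow{d_3}\mathbb ZG^2\xrightarrow{d_2}\mathbb ZG^2\xrightarrow{d_1}\mathbb ZG\to\mathbb Z\to0,$$
$$d_1=\begin{bmatrix}f-1\\g-1\end{bmatrix},\quad d_2=\begin{bmatrix}N_WW_f-N_f&N_WW_g\\N_WW_f&N_WW_g-N_g\end{bmatrix},\quad d_3=\begin{bmatrix}P&Q\end{bmatrix}.$$

**(b)** *The trivial $\mathbb ZT$-module has the free resolution*
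$$\cdots\xrightarrow{\delta_4}\mathbb ZT^3\xrightarrow{\delta_3}\mathbb ZT^3\xrightarrow{\delta_2}\mathbb ZT^2\xrightarrow{\delta_1}\mathbb ZT\to\mathbb Z\to0,$$
$$\delta_1=\begin{bmatrix}f-1\\g-1\end{bmatrix},\quad \delta_2=\begin{bmatrix}N_f&0\\0&N_g\\N_WW_f&N_WW_g\end{bmatrix},\quad \delta_i=\begin{cases}\operatorname{diag}(f-1,g-1,W-1)&i\ge3\text{ odd},\\ \operatorname{diag}(N_f,N_g,N_W)&i\ge4\text{ even}.\end{cases}$$
*It is 2-periodic in degrees at least two, with stable rank three.*

For $s\ge2$ this is Theorem A of [2]. The homology and cohomology of both groups (Theorems B and C of [2]) follow at once, as does the minimality of the length in (a). See Section 5.

### Previous results

Strebel [12] found the resolution over $\mathbb ZG$ for $W=fg$, which is the case $s=1$. Ellis and Williams [3] found a larger resolution over $\mathbb ZT$ for slope $1/2$. Howie's results on one-relator products [5] determine $\ker\delta_2$ in part of the range, but require $n\ge4$ (see [2, Remark 9.4]).

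The only proof for the full range that I know of is that of Carroll, Csizmadia and Schillewaert [2]. It has two geometric parts.

1. To find $\ker\delta_2$, they use the realisation of $T$ as a 3-orbifold group by Jones and Reid [7]. They show that the orbifold is hyperbolic using Thurston's orbifold theorem (through [7]) and the classification of finite generalised triangle groups.
2. To show that $c$ has infinite order, they compute $H_2(T,\mathbb Q)$ on a finite manifold cover. This uses Selberg's lemma, the equivariant loop theorem, transfer and Lefschetz duality.

### What is new

The new contribution is the proof. We replace the first part by a curvature count in spherical diagrams (Section 3). The count rests on one observation: two particular letters of a Farey word determine its position (Lemma 1). It includes $n=2,3$ and generators of order two, and it covers $s=1$ too. We replace the second part by a short augmentation argument (Lemma 5).

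Beyond basic algebraic topology and the Bass–Serre tree of a free product, we use two standard facts about arbitrary presentations and 2-complexes. They are stated below as (L) and (D).

Several ideas are borrowed. Curvature counts in diagrams are classical. For their use over free products see Howie [5, 6]. Lee and Sakuma [8] showed, using continued fractions, that the $n$-th power of a 2-bridge relator satisfies $C(4n)$ and $T(4)$ in the free group, and our $4n$ arcs are analogues of their subwords. Lemma 2 is the usual trace argument, as in [1]. The deduction of the resolutions from $\ker\delta_2$ and the order of $c$ is a shortened form of the algebra in [2, §9].

## 2. Preliminaries

The function $e$ has period $2s$ and satisfies $e(-1-x)=-e(x)$. We need one more property.

**Lemma 1.** *Let $x\equiv0$ and $y\equiv-1\pmod s$. If $e(x+h)=e(x)$ and $e(y+h)=e(y)$, then $h\equiv0\pmod{2s}$.*

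*Proof.* Modulo $2s$, the first equation says that $h\in\{0,1,\dots,s-1\}$. The second says that $h\in\{0,-1,\dots,-(s-1)\}$. ∎

**Lemma 2.** *The elements $f,g,W$ have orders $l,m,n$ in $T$.*

*Proof.* Put $\alpha=\exp(\pi i/l)$ and $\beta=\exp(\pi i/m)$, and substitute
$$f\mapsto\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad g\mapsto\begin{pmatrix}\beta&0\\z&\beta^{-1}\end{pmatrix}.$$
The upper right entry of $f^{\pm1}$ is $\pm1$, and the lower left entry of $g^{\pm1}$ is $\pm z$. So the trace of $W$ is a polynomial in $z$ with leading term $\pm z^s$. Choose $z\in\mathbb C$ so that this trace is $2\cos(\pi/n)$. Then the images of $f,g,W$ in $\mathrm{PSL}_2(\mathbb C)$ have orders exactly $l,m,n$. ∎

### The complex $X$

Let $w_j=x_1^{e(r)}x_2^{e(2r)}\cdots x_j^{e(jr)}\in T$. Thus $w_0=1$ and $w_{j+2s}=Ww_j$, and we read $j$ modulo $2sn$.

Form the graph with vertex set $T/\langle f\rangle\sqcup T/\langle g\rangle$ and edge set $T$, where the edge $t$ runs from $t\langle f\rangle$ to $t\langle g\rangle$. For one representative $t$ of each coset $t\langle W\rangle$, attach a $2sn$-gon along the loop with successive edges $tw_0,tw_1,\dots,tw_{2sn-1}$. Call the resulting complex $X$.

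*Side $j$* of this polygon lies on the edge $tw_j$. *Corner $j$* lies between sides $j-1$ and $j$, at the vertex $tw_j\langle x_j\rangle$.

The complex $X$ is simply connected. Indeed, let $K$ be the normal closure of $W^n$ in $\mathbb Z/l*\mathbb Z/m$. By Lemma 2, $K$ acts freely on the Bass–Serre tree of this free product [10]. The quotient is our graph, which therefore has fundamental group $K$. The polygons kill all the conjugates of $W^n$, and these generate $K$.

The group of cellular 2-chains of $X$ is $\mathbb Z[T/\langle W\rangle]=\mathbb ZT/\mathbb ZT(W-1)$. The product rule for Fox derivatives gives
$$P=(w_1-w_0)+(w_3-w_2)+\dots+(w_{2s-1}-w_{2s-2}).$$
Hence the 2-chain represented by $u\in\mathbb ZT$ has boundary
$$\partial u=uN_WP.\tag{1}$$

### Spherical diagrams

Consider any 2-complex whose 2-cells are polygons attached along edge loops. A *spherical diagram* over it is a 2-sphere made from finitely many copies of its 2-cells, called *faces*. The sides of the faces are glued in pairs, compatibly with their maps to the complex. An edge of the diagram is a *fold* if the two sides glued there are copies of the same side of the same 2-cell. We use the following standard fact [4, 11].

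**(D)** *If such a complex is simply connected and has $H_2\ne0$, then there is a spherical diagram over it with no fold.*

We recall the reason. By the Hurewicz theorem, a nonzero class is represented by a map from $S^2$. Transversality to the centres of the 2-cells and the midpoints of the edges gives a finite graph in $S^2$. Its vertices are oriented copies of 2-cells, which sum to the class, and its edges pair off their sides. Two vertices joined by a fold are mirror images. Delete them, join their remaining edges in nested pairs, and discard any circles. This preserves planarity and the sum. When no fold remains the graph is still nonempty, and the dual of any component is the required diagram.

## 3. The curvature count

**Proposition 3.** *Every spherical diagram over $X$ has a fold.*

*Proof.* Suppose that some diagram has no fold, and orient the sphere. Give each corner at a vertex $v$ the *weight* $\frac12-\frac1{\deg v}$. Let $\kappa(D)$ be the total weight of the corners of a face $D$. There are twice as many corners as edges, so Euler's formula reads
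$$\sum_D\bigl(1-\kappa(D)\bigr)=\#\text{faces}-\#\text{edges}+\#\text{vertices}=2.$$
We obtain a contradiction by showing that $\kappa(D)\ge1$ for every face $D$.

**Step 1: edges and vertices.** The absence of folds has the following consequence.

**(E)** *If side $j$ of a face is glued to side $j'$ of a face, then $j\not\equiv j'\pmod{2s}$.*

Indeed, let $t,t'$ be the coset representatives of the two faces, and suppose that $j'=j+2si$. Then $tw_j=t'w_{j'}=t'W^iw_j$. So $t=t'$ and $W^i=1$. Lemma 2 gives $j\equiv j'\pmod{2sn}$, and the edge is a fold.

Say that a vertex of the diagram, or a corner at it, has *order* $l$ or $m$ according as it maps to a coset of $\langle f\rangle$ or of $\langle g\rangle$. Put $o(D)=1$ if the sides of $D$ are numbered anticlockwise, and $o(D)=-1$ otherwise. Give corner $j$ of $D$ the *sign* $o(D)\,e(jr)$.

Label each edge of the diagram by its image in $T$. As we go clockwise around a vertex, crossing a corner multiplies the label on the right by $f$ or $g$ raised to the sign of that corner. By Lemma 2, the signs at a vertex of order $q$ therefore sum to a multiple of $q$. If the degree is less than $q$, they must sum to zero. This proves:

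**(V)** *If a vertex of order $q$ has $i$ corners of the same sign, then its degree is at least $\min(q,2i)$.*

In particular all degrees are at least $2$, so all weights are nonnegative.

We can now dispose of $s=1$, where $W=fg$. By (E), adjacent faces have the same value of $o$, so all corners have the same sign. By (V), each degree is at least the order of the vertex. Hence $\kappa(D)\ge n(1-\frac1l-\frac1m)\ge1$. From now on $s\ge2$.

**Step 2: marks and arcs.** Fix a face $D$. Call corner $j$ a *mark of the first kind* if $jr\equiv0\pmod s$, and a *mark of the second kind* if $jr\equiv-1\pmod s$. These conditions define two distinct residue classes of $j$ modulo $s$. So $D$ has $4n$ marks, and the two kinds alternate.

An *arc* is a run of consecutive sides of $D$ whose two ends are marks of different kinds, both of order at least $3$. An arc *claims* a corner of $D$ in either of two situations:

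- the corner is interior to the arc, and its vertex has degree at least $3$;
- the corner is an end of the arc, and has the same sign as the corner adjacent to it across the arc, at the same vertex.

*Every arc claims at least one corner.*

Suppose that some arc claims none. Its interior vertices then have degree $2$, so a single face $D'$, possibly $D$ itself, runs along its other side. For each corner $j$ of the arc, including the ends, let $j'$ be the corner of $D'$ adjacent to it across the arc. The two numberings run in the same direction or in opposite directions. So for some constant $k$, either
$$j'=k+j\ \text{ and }\ o(D')=-o(D),\qquad\text{or}\qquad j'=k-j\ \text{ and }\ o(D')=o(D).$$
Corners at the same vertex have numbers of the same parity, so $k$ is even. Since $e(-1-x)=-e(x)$, the sign of corner $j'$ is in both cases
$$-o(D)\,e(jr+h),$$
where $h=kr$ in the first case and $h=-kr-1$ in the second.

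Neither end is claimed, so $e(jr+h)=e(jr)$ at both ends. Lemma 1 gives $h\equiv0\pmod{2s}$. In the second case this is impossible, because $h$ is odd. In the first case it gives $s\mid(k/2)r$, so $2s\mid k$, contrary to (E). This proves the assertion.

**Step 3: the weight of a family of arcs.**

*Let $3\le p\le6$. Suppose that $D$ has $N$ arcs, no two of which share a side, and that every corner which is an end of two of them has order at least $p$. Then*
$$\kappa(D)\ge\frac N2\Bigl(\frac12-\frac1p\Bigr).\tag{2}$$

The vertex of any claimed corner has degree at least $3$. For an end of an arc, this follows from (V) with $i=2$. So a corner claimed by just one of the arcs has weight at least $\frac16\ge\frac12(\frac12-\frac1p)$.

A corner claimed by more than one of the arcs is a common end of exactly two. It then has the same sign as both of its neighbours around the vertex. These three corners are distinct, since the degree is at least $3$. By (V) with $i=3$, the degree is at least $p$, so the corner has weight at least $\frac12-\frac1p$.

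Thus each claim accounts for weight at least $\frac12(\frac12-\frac1p)$. By Step 2 there are at least $N$ claims, which proves (2).

**Step 4: choosing the arcs.** The right side of (2) equals $1$ for
$$(N,p)=(12,3),\quad(8,4),\quad(6,6).$$
Put $a=\min(l,m)$ and $b=\max(l,m)$.

*Case 1: $a\ge3$ and $(a,n)\ne(3,2)$.* Cut the boundary of $D$ at all the marks, obtaining $4n$ arcs. If $n\ge3$, there are at least $12$ arcs and we take $p=3$. If $n=2$, there are $8$ arcs and $a\ge4$, so we take $p=4$.

By (H), Case 1 includes all even $s$. In the remaining cases $s$ is odd. Successive marks $j$ and $j+s$ of the same kind then have opposite parity, so one has order $a$ and the other has order $b$.

*Case 2: $(a,n)=(3,2)$.* Here (H) gives $b\ge6$. In cyclic order, the eight marks have orders $3,3,b,b,3,3,b,b$. Cut at all of them, and discard the two arcs whose ends both have order $3$. The other six arcs share only ends of order $b$. Take $p=6$.

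*Case 3: $a=2$.* Here (H) gives $\frac1b+\frac1n\le\frac12$, so $b\ge3$. The marks of order $b$ form two residue classes modulo $2s$, one of each kind. Cut at these marks only, obtaining $2n$ arcs. If $b=3$, then $n\ge6$ and we take $p=3$. If $b\in\{4,5\}$, then $n\ge4$ and we take $p=4$. If $b\ge6$, then $n\ge3$ and we take $p=6$.

In every case $\kappa(D)\ge1$, as required. ∎

By (D) and Proposition 3, $H_2(X)=0$. In view of (1), this says the following.

**Corollary 4.** *If $u\in\mathbb ZT$ and $uN_WP=0$, then $u\in\mathbb ZT(W-1)$, and hence $uN_W=0$.*

## 4. Proof of the Theorem

We use the usual first terms of a resolution [9, §5].

**(L)** *If $\Gamma=\langle f,g\mid\rho_1,\dots,\rho_k\rangle$, then $\mathbb Z\Gamma^k\to\mathbb Z\Gamma^2\to\mathbb Z\Gamma\to\mathbb Z\to0$ is exact. The first matrix has rows $(\partial\rho_i/\partial f,\ \partial\rho_i/\partial g)$, and the second is the column with entries $f-1$ and $g-1$.*

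We also use the following facts about $x\in\Gamma$ and $u\in\mathbb Z\Gamma$. Each is checked on one coset of $\langle x\rangle$ at a time. If $x$ has infinite order, then $u(x-1)=0$ implies $u=0$. If $x$ has finite order and $N_x$ is the sum of the elements of $\langle x\rangle$, then
$$u(x-1)=0\iff u\in\mathbb Z\Gamma N_x,\qquad uN_x=0\iff u\in\mathbb Z\Gamma(x-1).\tag{3}$$

**Proof of (b).** Exactness in degrees $0$ and $1$ is (L). Exactness in degrees at least $3$ follows from (3) and Lemma 2. Clearly $\delta_3\delta_2=0$.

Suppose that $(v_1,v_2,u)\delta_2=0$, that is,
$$v_1N_f+uN_WW_f=0,\qquad v_2N_g+uN_WW_g=0.$$
Multiplying the first equation on the right by $f-1$ gives $uN_WP=0$. So $uN_W=0$ by Corollary 4, and then $v_1N_f=v_2N_g=0$. By (3), $(v_1,v_2,u)\in\operatorname{im}\delta_3$. ∎

**Lemma 5.** *The element $c$ has infinite order in $G$.*

*Proof.* Let $F$ be the free group on $f,g$, and let $R$ be the kernel of $F\to T$. For $y\in R$ put $\nabla y=(\partial y/\partial f,\ \partial y/\partial g)\in\mathbb ZT^2$. By the product rule, $\nabla$ is a homomorphism on $R$, and $\nabla(xyx^{-1})=x\nabla y$ for $x\in F$. It sends $f^l,g^m,W^n$ to the three rows of $\delta_2$.

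Suppose that $c^k=1$. Then $f^{lk}$ is a product in $F$ of conjugates of $(W^nf^{-l})^{\pm1}$ and $(W^ng^{-m})^{\pm1}$. Applying $\nabla$ gives $u_1,u_2\in\mathbb ZT$ with
$$(k+u_1,\ u_2,\ -u_1-u_2)\,\delta_2=0.$$
By (b), this vector lies in $\operatorname{im}\delta_3$, so each of its entries has augmentation zero. The entries sum to $k$. Hence $k=0$. ∎

**Proof of (a).** Exactness in degrees $0$ and $1$ is (L), applied to the relators $W^nf^{-l}$ and $W^ng^{-m}$. A pair $(u_1,u_2)$ with sum $u$ lies in $\ker d_2$ if and only if
$$uN_WW_f=u_1N_f,\qquad uN_WW_g=u_2N_g.\tag{4}$$
The pair $(P,Q)$ satisfies (4), because $P+Q=W-1$ and because
$$(W-1)N_W=(f-1)N_f=(g-1)N_g=c-1$$
is central.

Conversely, assume (4). Multiplying on the right by $f-1$ and $g-1$ respectively gives
$$uN_WP=u_1(c-1),\qquad uN_WQ=u_2(c-1).\tag{5}$$
By Corollary 4, the image of $uN_W$ in $\mathbb ZT=\mathbb ZG/(c-1)$ is zero. So $uN_W=\lambda(c-1)$ for some $\lambda\in\mathbb ZG$. By Lemma 5 we may cancel $c-1$ in (5), which gives $(u_1,u_2)=\lambda(P,Q)$. Thus $\ker d_2=\operatorname{im}d_3$.

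Finally, if $\lambda(P,Q)=0$, then $\lambda(W-1)=0$. Since $W^n=c$ has infinite order, $\lambda=0$. So $d_3$ is injective. ∎

**Remark.** The resolution in (b) is written in two bases in [2]. Ours is the form of [2, Corollary 9.8]. To obtain the form of [2, Theorem 9.6], replace $\delta_2,\delta_3,\delta_4$ by $E^{-1}\delta_2$, $U^{-1}\delta_3E$, $E^{-1}\delta_4U$ and continue periodically, where
$$E=\begin{bmatrix}1&0&0\\1&1&-1\\1&1&0\end{bmatrix},\qquad U=\begin{bmatrix}1&0&0\\0&1&0\\W_f&W_g&1\end{bmatrix}.$$

## 5. Homology and cohomology

Let $\sigma_f,\sigma_g$ be the exponent sums of $f,g$ in $W$, and put
$$J=\begin{bmatrix}n\sigma_f-l&n\sigma_g\\n\sigma_f&n\sigma_g-m\end{bmatrix},\qquad \nu=\gcd(l,m,n\sigma_f,n\sigma_g),\qquad A=\mathbb Z/l\oplus\mathbb Z/m\oplus\mathbb Z/n.$$

**Corollary 6.** *Assume* (H). *The integral homology and cohomology of $G$ and $T$ are as follows.*

| | $i=0$ | $i=1$ | $i=2$ | $i=3$ | even $i\ge4$ | odd $i\ge5$ |
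|---|---|---|---|---|---|---|
| $H_i(G)$, $\det J\ne0$ | $\mathbb Z$ | $G^{\rm ab}$ | $0$ | $\mathbb Z$ | $0$ | $0$ |
| $H^i(G)$, $\det J\ne0$ | $\mathbb Z$ | $0$ | $G^{\rm ab}$ | $\mathbb Z$ | $0$ | $0$ |
| $H_i(G)$, $\det J=0$ | $\mathbb Z$ | $G^{\rm ab}$ | $\mathbb Z$ | $\mathbb Z$ | $0$ | $0$ |
| $H^i(G)$, $\det J=0$ | $\mathbb Z$ | $\mathbb Z$ | $\mathbb Z\oplus\mathbb Z/\nu$ | $\mathbb Z$ | $0$ | $0$ |
| $H_i(T)$ | $\mathbb Z$ | $T^{\rm ab}$ | $\mathbb Z$ | $A$ | $0$ | $A$ |
| $H^i(T)$ | $\mathbb Z$ | $0$ | $\mathbb Z\oplus T^{\rm ab}$ | $0$ | $A$ | $0$ |

*In particular the resolution in* (a) *has minimal length, and $G$ is a torsion-free group of type FL with cohomological dimension $3$.*

*Proof.* Apply the augmentation map to the differentials.

For $G$, the maps $d_1$ and $d_3$ become zero and $d_2$ becomes $J$. So $H_1(G)=\operatorname{coker}J$, $H_2(G)=\ker J$ and $H_3(G)=\mathbb Z$. If $\det J\ne0$, the kernel is zero and the cokernel is finite. If $\det J=0$, then $J$ has Smith normal form $\operatorname{diag}(\nu,0)$, since its entries have greatest common divisor $\nu>0$. The kernel is then $\mathbb Z$ and the cokernel is $\mathbb Z\oplus\mathbb Z/\nu$.

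For $T$, the maps $\delta_i$ with $i$ odd become zero. The map $\delta_2$ becomes a $3\times2$ matrix of rank two, so $T^{\rm ab}$ is finite and $H_2(T)=\mathbb Z$. The remaining maps become $\operatorname{diag}(l,m,n)$.

The cohomology follows from the universal coefficient theorem. Since $H_3(G)\ne0$, no projective resolution over $\mathbb ZG$ has length less than three. Finally, a group of finite cohomological dimension is torsion-free. ∎

## References

1. G. Baumslag, J. W. Morgan and P. B. Shalen, *Generalized triangle groups*, Math. Proc. Cambridge Philos. Soc. 102 (1987), 25–31.
2. S. P. Carroll, T. Csizmadia and J. Schillewaert, *Resolutions of orbifold generalised triangle groups*, arXiv:2610.20932 (2026).
3. G. Ellis and G. Williams, *On the cohomology of generalized triangle groups*, Comment. Math. Helv. 80 (2005), 571–591.
4. S. M. Gersten, *Reducible diagrams and equations over groups*, in Essays in Group Theory, MSRI Publ. 8, Springer, 1987, 15–73.
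5. J. Howie, *The quotient of a free product of groups by a single high-powered relator, I and II*, Proc. London Math. Soc. (3) 59 (1989), 507–540, and 61 (1990), 33–62.
6. J. Howie, *Generalised triangle groups of type (3,3,2)*, arXiv:1012.2763 (2010).
7. K. N. Jones and A. W. Reid, *Minimal index torsion-free subgroups of Kleinian groups*, Math. Ann. 310 (1998), 235–250.
8. D. Lee and M. Sakuma, *Epimorphisms from 2-bridge link groups onto Heckoid groups (II)*, arXiv:1206.0429 (2012).
9. R. C. Lyndon, *Cohomology theory of groups with a single defining relation*, Ann. of Math. (2) 52 (1950), 650–665.
10. J.-P. Serre, *Trees*, Springer, 1980.
11. A. J. Sieradski, *A coloring test for asphericity*, Quart. J. Math. Oxford (2) 34 (1983), 97–106.
12. R. Strebel, *Explicit resolutions for the binary polyhedral groups and for other central extensions of the triangle groups*, Comment. Math. Helv. 58 (1983), 433–452.
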